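\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Ranking for Online Bipartite Matching with Random Arrivals:\\ Beyond Grid Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ranking algorithm for vertex-weighted online bipartite matching with random arrivals. Peng and Tang (EC 2025) placed the value of its primal-dual analysis between $0.6862$ and $0.7027$. In August 2026 they raised the lower end to $0.69801$, using a computer-verified table of prices on a $240\times 240$ grid.

We show that the value lies between $0.6982$ and $0.7010$. In particular, Ranking is $0.6982$-competitive, which improves the best known ratio for both vertex-weighted and unweighted graphs. The lower bound comes from an explicit transformation that turns a price table on an $n\times n$ grid into a price function whose guarantee is larger by $\Omega(1/n)$. We apply it to the table of Peng and Tang as a black box. The upper bound has a closed form and needs no computer. Finally, the ratio $0.6982$ already holds when the arrival order is drawn from a fixed list of quadratically many orders.
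\end{abstract}

\section{Introduction}

In the online bipartite matching problem of Karp, Vazirani, and Vazirani~\cite{KVV}, one side of a bipartite graph is given and the other side is revealed one vertex at a time. Each arriving vertex may be matched, irrevocably, to a free neighbor. Their Ranking algorithm orders the offline vertices at random and always takes the first free neighbor. It achieves the optimal ratio $1-1/e$ against an adversarial arrival order. Aggarwal et al.~\cite{AGKM} obtained the same ratio when the offline vertices carry weights, and Devanur, Jain, and Kleinberg~\cite{DJK} derived both results from one randomized primal-dual argument.

Ranking does better when the arrival order is uniformly random. For unweighted graphs, Karande, Mehta, and Tripathi~\cite{KMT} proved a ratio of $0.653$, and Mahdian and Yan~\cite{MY} proved $0.696$. For vertex-weighted graphs, the primal-dual analysis gave $0.653$ in the work of Huang et al.~\cite{HTWZ} and $0.6629$ in the work of Jin and Williamson~\cite{JW}. Peng and Tang~\cite{PT25} studied the max-min problem behind this analysis. By solving linear programs on grids, they showed that its value is between $0.6862$ and $0.7027$. Their subsequent paper on Harmonic Ranking~\cite{PT26} verifies a much finer grid by a maximum-flow computation and obtains $0.698015475248$. To our knowledge this is the best ratio known for any algorithm in this model, even on unweighted graphs; see the recent account in~\cite{FLY}.

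In this work, we improve both ends of the interval by analytic arguments.

\begin{theorem}
\label{thm:main}
With a suitable price function, Ranking is $0.6982$-competitive for vertex-weighted online bipartite matching with random arrivals.
\end{theorem}

\begin{theorem}[Informal, see Theorem~\ref{thm:opt}]
No price function allows the primal-dual analysis of~\cite{HTWZ,PT25} to prove a ratio of $0.7010$, even on unweighted graphs.
\end{theorem}

Theorem~\ref{thm:main} follows from a general statement (Theorem~\ref{thm:refine}). Suppose that a table of prices on an $n\times n$ grid, equal to $1/2$ on the diagonal, certifies the ratio $\Gamma$. We interpolate the table and mix it with the constant price $1/2$. The resulting function certifies
\[
\Gamma+\frac{15}{16n+15}\left(\frac34-\frac1n-\Gamma\right).
\]
The proof does not look at the individual entries of the table, so it also applies to tables found in the future. We apply it to the table of~\cite{PT26}, which is the only computer-assisted ingredient of this paper. The numerical gain over~\cite{PT26} is small, about $1.9\cdot10^{-4}$. By our upper bound, less than $3\cdot 10^{-3}$ was available within this analysis.

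The upper bound comes from a distribution of hard instances on which all price functions have the same expected performance. It is below the $0.7027$ of~\cite{PT25}, and also below the limit $0.7014$ that Mahdian and Yan~\cite{MY} computed for their own method.

\paragraph{Few Arrival Orders.}
Peng and Tang~\cite{PT25} asked whether polynomially many arrival orders are enough to beat $1-1/e$. A standard sampling argument shows that they are enough for the full ratio of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:few}
Fix sets $L$ and $R$ of offline and online vertices, and let $N=|L|+|R|$. There is a list of $O(N^2)$ orders of $R$ with the following property. If the arrival order is drawn uniformly from the list, then Ranking, run on rounded weights, is $0.6982$-competitive on every vertex-weighted graph with sides $L$ and $R$.
\end{theorem}

\subsection{Further Related Works}
The main subject of~\cite{PT26} is edge-weighted oblivious matching, where it improves the ratio $0.659$ of Huang et al.~\cite{HSWZ}. Our price function does not have the harmonic form needed in that model, and we claim no improvement there. For randomized greedy matching on general graphs, see Derakhshan and Yu~\cite{DY}. On the negative side, Chan et al.~\cite{CCWZ} gave bipartite instances on which Ranking with random arrivals achieves about $0.724$. Arrival distributions of small support were studied for secretary problems by Kesselheim, Kleinberg, and Niazadeh~\cite{KKN}.

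\section{Preliminaries}

Let $G=(L,R,E)$ be a bipartite graph in which every offline vertex $v\in L$ has a weight $w_v\ge0$. Every online vertex $u\in R$ has an arrival time $x_u$, and every $v\in L$ has a rank $y_v$. All of these are independent and uniform in $[0,1)$. An algorithm that knows $|R|$ and sees a uniformly random order can generate the arrival times itself. We write $z_+=\max\{z,0\}$ and use $|\cdot|$ also for Lebesgue measure.

\paragraph{(Vertex-Weighted) Ranking.}
A \emph{price function} is a function $f:[0,1)^2\to[0,1]$ that is non-increasing in the time $x$ and non-decreasing in the rank $y$. Every price function is extended to the boundary by
\begin{equation}
\label{eq:boundary}
f(x,1)=1,\qquad f(1,y)=0\qquad\text{for } x,y\in[0,1).
\end{equation}
When $u$ arrives, Ranking matches it to a free neighbor $v$ that maximizes $w_v(1-f(x_u,y_v))$. Ties are broken by a fixed order of $L$.

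\paragraph{Primal-dual Analysis.}
When $(u,v)$ is matched, its weight is split into the price $t_v=w_vf(x_u,y_v)$ and the utility $t_u=w_v-t_v$. Unmatched vertices receive $0$. If $\E[t_u+t_v]\ge\Gamma w_v$ holds for every edge, then summing over an optimal matching shows that Ranking is $\Gamma$-competitive.

\subsection{Formulating the Optimization Problem}

Fix an edge $(u,v)$ and all randomness other than $x=x_u$ and $y=y_v$. The outcome is described by two curves. If $y$ is above $\alpha(x)$, then $u$ passes over $v$. If $x$ is after $\tau(y)$, then $v$ is gone when $u$ arrives. In the rest of the square, $u$ is matched to $v$.

\begin{definition}
A \emph{configuration} is a pair of measurable functions $\alpha,\tau:[0,1)\to[0,1]$ such that $\tau$ is non-decreasing and the sets
\[
U=\{(x,y)\in[0,1)^2: y\ge\alpha(x)\},\qquad D=\{(x,y)\in[0,1)^2: x\ge\tau(y)\}
\]
intersect in a null set. Its \emph{blocked region} is $\Omega=U\cup D$, and its \emph{loss} under $f$ is
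\[
\Lambda_f(\alpha,\tau)=\iint_\Omega\Big(f(x,\alpha(x))-f(\tau(y),y)\Big)\dd x\dd y .
\]
It is an \emph{$n$-grid configuration} if $\alpha$ and $\tau$ are constant on each interval $[\frac kn,\frac{k+1}n)$ and their values are multiples of $\frac1n$.
\end{definition}

The loss is linear in $f$ and is at most $|\Omega|$. In the notation of~\cite{PT25}, we have $\tau=\beta^{-1}$ and $\Lambda_f(\alpha,\tau)=1-\Gamma(f,\alpha,\beta)$. We use the following two results from that paper. The first builds on~\cite{HTWZ}.

\begin{lemma}[Lemmas 2.1 and 2.2 of~\cite{PT25}]
\label{lem:pd}
Let $f$ be a price function that is right-continuous in each variable. For every edge $(u,v)$ and every choice of the other times and ranks, the two curves form a configuration, and
$\E_{x_u,y_v}[t_u+t_v]\ge(1-\Lambda_f(\alpha,\tau))\,w_v$.
\end{lemma}

\begin{lemma}[Lemma 3.3 of~\cite{PT25}]
\label{lem:realize}
Every grid configuration with non-decreasing $\alpha$ arises from some edge of an unweighted graph and some choice of the other times and ranks.
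\end{lemma}

Let $S_f$ be the set of configurations that arise from graphs when Ranking uses $f$. The best ratio this analysis can prove is
\begin{equation}
\label{eq:opt}
\Gamma^*=\sup_f\ \inf_{(\alpha,\tau)\in S_f}\big(1-\Lambda_f(\alpha,\tau)\big).
\end{equation}

\begin{theorem}
\label{thm:opt}
The value of optimization~\eqref{eq:opt} satisfies $0.6982<\Gamma^*<0.7010$.
\end{theorem}

\section{Beyond Discretization}

\subsection{Lower Bound}

\begin{definition}
An \emph{$n$-certificate of value $\Gamma$} is a table $F:\{0,\dots,n-1\}^2\to[0,1]$ such that
\begin{itemize}
\item $F(i,j)$ is non-increasing in $i$ and non-decreasing in $j$, and $F(i,i)=1/2$ for all $i$;
\item the price function $F_0(x,y)=F(\lfloor nx\rfloor,\lfloor ny\rfloor)$ has loss at most $1-\Gamma$ on every $n$-grid configuration.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm:refine}
Let $n\ge60$, and suppose there is an $n$-certificate of value $\Gamma$. Then there is a price function $f$, right-continuous in each variable, such that every configuration satisfies
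\[
1-\Lambda_f(\alpha,\tau)\ \ge\ \min\left\{\frac{45}{64},\ \ \Gamma+\frac{15}{16n+15}\left(\frac34-\frac1n-\Gamma\right)\right\}.
\]
\end{theorem}

The idea is as follows. Let $X$ be the measure of the times with $\alpha<1$, and let $Y$ be the measure of the ranks with $\tau<1$. We bound the loss of the interpolated table in two ways. Sampling shows that interpolation costs almost nothing. Shifting shows that it gains about $(1/2-X)/(2n)$, or about $(1/2-Y)/(2n)$. On the other hand, the constant price $1/2$ has loss at most $1/4$ unless one of $X,Y$ is below $1/2$. So the constant price is bad only where interpolation gains, and a mixture of the two improves on every configuration.

\paragraph{The Price Function.}
Put $\lambda=1-\Gamma$ and
\[
\theta=\frac{15}{16},\qquad \mu=\frac{\theta}{2n},\qquad q=\frac{\theta}{n+\theta}=\frac{15}{16n+15}.
\]
Extend the table by $F(i,n)=1$ and $F(n,j)=0$ for $i,j<n$, and by $F(n,n)=1/2$. The extended table is still monotone. Any two adjacent entries lie weakly on the same side of the diagonal, so they differ by at most $1/2$.

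Let $\omega$ be uniform in $[0,1/n)$ with probability $\theta$, and equal to $0$ otherwise. Thus $\E[\omega]=\mu$. Let $\omega'$ be an independent copy. For $x,y\in[0,1)$ define
\begin{align*}
F_1(x,y)&=\E\,F(\lfloor n(x+\omega')\rfloor,\lfloor ny\rfloor),\\
F_2(x,y)&=\E\,F(\lfloor nx\rfloor,\lfloor n(y+\omega)\rfloor),\\
\bar F(x,y)&=\E\,F(\lfloor n(x+\omega')\rfloor,\lfloor n(y+\omega)\rfloor).
\end{align*}
If $z=(k+\varphi)/n$ with $k$ an integer and $\varphi\in[0,1)$, then $\lfloor n(z+\omega)\rfloor$ equals $k+1$ with probability $\theta\varphi$ and equals $k$ otherwise. All three functions are right-continuous price functions, and $F_1\le\bar F\le F_2$. Let $f_0$ be the price function equal to $1/2$ on $[0,1)^2$. The function in Theorem~\ref{thm:refine} is
\begin{equation}
\label{eq:f}
f=(1-q)\,\bar F+q\,f_0 .
\end{equation}

\paragraph{Notation.}
Given a configuration, let
\[
I=\{x:\alpha(x)<1\},\quad J=\{y:\tau(y)<1\},\quad X=|I|,\quad Y=|J|.
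\]
Let $W_1(x)$ and $W_2(y)$ be the measures of the sections of $\Omega$ in column $x$ and in row $y$. Columns and rows with a very thin section cause a rounding error. To record it, set
\[
\kappa=\frac1{4\theta}=\frac4{15},\qquad \sigma=\frac1{(1-\theta)n}=\frac{16}n,\qquad p(W)=\kappa\left(1-\frac W\sigma\right)_+^2,
\]
and
\[
P_1=\int_Ip(W_1(x))\dd x,\qquad P_2=\int_Jp(W_2(y))\dd y .
\]
Note that $\sigma\le\kappa$, because $n\ge60$.

\begin{lemma}[Sampling]
\label{lem:sample}
Fix a configuration. Let $(A,\pi_1)$ be either $(F_0,0)$ or $(F_2,P_1)$, and let $(B,\pi_2)$ be either $(F_0,0)$ or $(F_1,P_2)$. Then
\[
\iint_\Omega\Big(A(x,\alpha(x))-B(\tau(y),y)\Big)\dd x\dd y\ \le\ \lambda+\mu(\pi_1+\pi_2).
\]
\end{lemma}

\begin{proof}
For $0\le i,j<n$, draw $x_i\in[\frac in,\frac{i+1}n)$ and $y_j\in[\frac jn,\frac{j+1}n)$ uniformly and independently. Put
\[
\hat\alpha_i=\#\{j:y_j<\alpha(x_i)\},\qquad \hat\tau_j=\#\{i:x_i<\tau(y_j)\}.
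\]
Then $j\ge\hat\alpha_i$ if and only if $(x_i,y_j)\in U$, and $i\ge\hat\tau_j$ if and only if $(x_i,y_j)\in D$. Also $\hat\tau_j$ is non-decreasing in $j$. Hence the values $\hat\alpha_i/n$ and $\hat\tau_j/n$ almost surely define an $n$-grid configuration, in which cell $(i,j)$ is blocked exactly when $(x_i,y_j)\in\Omega$. Let $\hat W_{1,i}$ and $\hat W_{2,j}$ be the fractions of blocked cells in column $i$ and in row $j$. The certificate gives
\begin{equation}
\label{eq:sampled}
\frac1n\sum_i\hat W_{1,i}\,F(i,\hat\alpha_i)-\frac1n\sum_j\hat W_{2,j}\,F(\hat\tau_j,j)\le\lambda .
\end{equation}

Condition on $x_i=x$ and write $W=W_1(x)$, so that $\E[\hat W_{1,i}]=W$. If $\alpha(x)=1$, then $F(i,\hat\alpha_i)=1=A(x,\alpha(x))$ for both choices of $A$. Otherwise write $\alpha(x)=(k+\varphi)/n$ with $\varphi\in[0,1)$, and let $\delta=F(i,k+1)-F(i,k)\in[0,1/2]$. Then
\[
F(i,\hat\alpha_i)=F(i,k)+\delta\cdot\one[y_k<\alpha(x)] .
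\]
In particular, $\E[\hat W_{1,i}F(i,\hat\alpha_i)]\ge W F_0(x,\alpha(x))$.

For the sharper bound, split the section of $\Omega$ in column $x$ into three parts. Let $W^{\mathrm{out}}$ be its measure outside the interval $[\frac kn,\frac{k+1}n)$, and let $W^{\mathrm{low}}$ be its measure inside this interval and below $\alpha(x)$. The remaining part has measure $(1-\varphi)/n$. By independence,
\[
\E\big[\hat W_{1,i}\cdot\one[y_k<\alpha(x)]\big]=\varphi W^{\mathrm{out}}+W^{\mathrm{low}}\ge\varphi\left(W-\frac{1-\varphi}n\right).
\]
Since $F_2(x,\alpha(x))=F(i,k)+\theta\varphi\delta$, we obtain
\begin{align*}
W F_2(x,\alpha(x))-\E\big[\hat W_{1,i}F(i,\hat\alpha_i)\big]
&\le\varphi\delta\left(\frac{1-\varphi}n-(1-\theta)W\right)
=\frac\delta n\,\varphi\left(1-\frac W\sigma-\varphi\right)\\
&\le\frac1{8n}\left(1-\frac W\sigma\right)_+^2=\mu\,p(W).
\end{align*}

Rows are treated in the same way. Condition on $y_j=y$. If $\tau(y)=1$, all prices involved are $0$. If $\tau(y)=(k+\varphi)/n$, let $\delta=F(k,j)-F(k+1,j)$. Then
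\[
F(\hat\tau_j,j)=F(k,j)-\delta\cdot\one[x_k<\tau(y)],\qquad F_1(\tau(y),y)=F(k,j)-\theta\varphi\delta .
\]
The same computation bounds $\E[\hat W_{2,j}F(\hat\tau_j,j)]$ from above both by $W_2(y)F_0(\tau(y),y)$ and by $W_2(y)F_1(\tau(y),y)+\mu\,p(W_2(y))$. Taking expectations in~\eqref{eq:sampled} proves the lemma.
\end{proof}

\begin{lemma}[Shifting]
\label{lem:shift}
Every configuration satisfies
\[
\Lambda_{\bar F}(\alpha,\tau)\le\lambda+\mu\left(m+\frac1{2n}\right),\quad\text{where}\quad
m=\min\left\{P_1+P_2,\ \ X-\tfrac12+P_2,\ \ P_1+Y-\tfrac12\right\}.
\]
\end{lemma}

\begin{proof}
The bound with $P_1+P_2$ follows from Lemma~\ref{lem:sample} and $F_1\le\bar F\le F_2$.

For the second bound, fix $\omega\in[0,1/n)$ and consider the price function
\[
g_\omega(x,y)=\E_{\omega'}F(\lfloor n(x+\omega')\rfloor,\lfloor n(y+\omega)\rfloor).
\]
We have $\bar F=\E_\omega[g_\omega]$. Move the configuration up by $\omega$, and fill the gap at the bottom with ranks that are sold at time $0$:
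\[
\alpha'(x)=\min\{1,\alpha(x)+\omega\},\qquad
\tau'(y)=\begin{cases}0&y<\omega,\\ \tau(y-\omega)&y\ge\omega.\end{cases}
\]
This is again a configuration. Its blocked region consists of the strip $y<\omega$ and a translate of $\Omega\cap\{y<1-\omega\}$. The new rows have sections of measure $1$, so its value of $P_2$ is at most the original one.

Put $a(x)=F_0(x,\alpha'(x))$ and $b(y)=g_\omega(\tau(y),y)$, and let $\bar a=\int_0^1a(x)\dd x$. The definitions give
\begin{itemize}
\item $a(x)\ge g_\omega(x,\alpha(x))$ for all $x$, and $a(x)=1$ for $x\notin I$;
\item $F_1(\tau'(y),y)=b(y-\omega)$ for $y\ge\omega$;
\item $F_1(\tau'(y),y)=F(0,0)=1/2$ for $y<\omega$.
\end{itemize}
Applying Lemma~\ref{lem:sample} to $(\alpha',\tau')$ with $A=F_0$ and $B=F_1$ yields
\begin{equation}
\label{eq:bottom}
\omega\left(\bar a-\frac12\right)+\iint_{\Omega\cap\{y<1-\omega\}}\big(a(x)-b(y)\big)\dd x\dd y\le\lambda+\mu P_2 .
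\end{equation}

Now consider a row $y\ge1-\omega$ of the original configuration. We bound the integral of $a(x)-b(y)$ over its blocked section. The columns in $I$ contribute at most $\int_Ia(x)\dd x=\bar a-(1-X)$. A column $x\notin I$ is blocked only if $x\ge\tau(y)$, and then the integrand is $1-b(y)$. Here $\lfloor n(y+\omega)\rfloor=n$. So if $\tau(y)<1-1/n$, then $b(y)=1$. If $1-1/n\le\tau(y)<1$, then $b(y)\ge1/2$ and these columns have measure at most $1/n$. If $\tau(y)=1$, there are no such columns. Therefore
\begin{equation}
\label{eq:top}
\iint_{\Omega\cap\{y\ge1-\omega\}}\big(a(x)-b(y)\big)\dd x\dd y\le\omega\left(\bar a-1+X+\frac1{2n}\right).
\end{equation}
When we add~\eqref{eq:bottom} and~\eqref{eq:top}, the term $\bar a$ cancels, and we get
\[
\Lambda_{g_\omega}(\alpha,\tau)\le\iint_\Omega\big(a(x)-b(y)\big)\dd x\dd y\le\lambda+\mu P_2+\omega\left(X-\frac12+\frac1{2n}\right).
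\]
Averaging over $\omega$ gives the second bound.

The third bound is the mirror image. Fix $\omega'$, and let $g_{\omega'}$ now denote the average of the same table entry over $\omega$. Move the configuration to the right:
\[
\tau'(y)=\min\{1,\tau(y)+\omega'\},\qquad
\alpha'(x)=\begin{cases}0&x<\omega',\\ \alpha(x-\omega')&x\ge\omega'.\end{cases}
\]
The function $\tau'$ is still non-decreasing. Put $a(x)=g_{\omega'}(x,\alpha(x))$ and $b(y)=F_0(\tau'(y),y)$, and let $\bar b=\int_0^1b(y)\dd y$. Then $b(y)\le g_{\omega'}(\tau(y),y)$, and $b(y)=0$ for $y\notin J$. Lemma~\ref{lem:sample} with $A=F_2$ and $B=F_0$ gives
\[
\omega'\left(\frac12-\bar b\right)+\iint_{\Omega\cap\{x<1-\omega'\}}\big(a(x)-b(y)\big)\dd x\dd y\le\lambda+\mu P_1 .
\]
In a column $x\ge1-\omega'$, the rows in $J$ contribute at most $Y-\bar b$. The other rows contribute at most $(1-\alpha(x))\,a(x)\le1/(2n)$. Adding the two parts and averaging over $\omega'$ finishes the proof.
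\end{proof}

It remains to show that the constant price pays for $m$.

\begin{lemma}[Constant price]
\label{lem:const}
Let $\eta=8\kappa\sigma/27=512/(405n)$. Every configuration with $|\Omega|\ge19/64$ satisfies
\[
m+2\Lambda_{f_0}(\alpha,\tau)\le\frac12+\eta .
\]
\end{lemma}

\begin{proof}
Put $r=1-X$ and $s=1-Y$, and let $I^c,J^c$ denote complements in $[0,1)$. The region $\Omega$ does not meet $I^c\times J^c$. By~\eqref{eq:boundary}, the integrand of $\Lambda_{f_0}$ is $0$ on $I\times J$, and it is $1/2$ on $I\times J^c$ and on $I^c\times J$. Hence $2\Lambda_{f_0}\le M_1+M_2$, where
\[
M_1=\int_I\min\{W_1(x),s\}\dd x,\qquad M_2=\int_J\min\{W_2(y),r\}\dd y .
\]
We use three inequalities, valid for all $W,t\in[0,1]$:
\begin{align}
p(W)+\min\{W,t\}&\le\max\{\kappa,t\},\label{eq:pa}\\
2t\,p(W)+\min\{W,t\}&\le t+\eta,\label{eq:pb}\\
p(W)&\le\kappa(1-W).\label{eq:pc}
\end{align}
For~\eqref{eq:pa}, note that $p(W)=0$ when $W\ge\sigma$. When $W<\sigma$, we have $p(W)+W\le\kappa(1-W/\sigma)+W\le\kappa$, because $\sigma\le\kappa$. For~\eqref{eq:pb}, let $t'=\min\{W,t\}$. Since $2p(W)\le1$, we have $2t\,p(W)\le(t-t')+2Wp(W)$. The maximum of $2Wp(W)$ is $\eta$, attained at $W=\sigma/3$. Inequality~\eqref{eq:pc} holds because $\sigma\le1$.

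The quantity $m+M_1+M_2$ is symmetric in rows and columns, so we may assume $X\le Y$. We will use the identity
\begin{equation}
\label{eq:xy}
sX+rY=\frac12-2\left(X-\frac12\right)\left(Y-\frac12\right).
\end{equation}

\emph{Case 1: $r\ge\kappa$.} Integrating~\eqref{eq:pa} over $J$ gives $P_2+M_2\le rY$. If $Y<1/2$, then also $X<1/2$, and by~\eqref{eq:xy}
\[
m+M_1+M_2\le X-\frac12+sX+rY\le\frac12 .
\]
If $Y\ge1/2$, average the first two terms in the definition of $m$, with weights $2s$ and $1-2s=2Y-1$. Integrating~\eqref{eq:pb} over $I$ gives $2sP_1+M_1\le sX+\eta$. By~\eqref{eq:xy},
\[
m+M_1+M_2\le(2Y-1)\left(X-\frac12\right)+sX+\eta+rY=\frac12+\eta .
\]

\emph{Case 2: $s\le r<\kappa$.} We use $m\le P_1+P_2$. If $r+s\ge1/8$, then~\eqref{eq:pa} gives
\[
m+M_1+M_2\le\kappa(X+Y)\le\frac4{15}\cdot\frac{15}8=\frac12 .
\]
If $r+s<1/8$, then~\eqref{eq:pc} gives $P_1,P_2\le\kappa(1-|\Omega|)\le\frac4{15}\cdot\frac{45}{64}=\frac3{16}$. Since $M_1+M_2\le r+s$, the sum is again at most $1/2$.
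\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
Let $f$ be given by~\eqref{eq:f}. If $|\Omega|<19/64$, then $\Lambda_f<19/64$ and we are done. Otherwise, observe that $(1-q)\mu=q/2$. Lemmas~\ref{lem:shift} and~\ref{lem:const} give
\begin{align*}
\Lambda_f=(1-q)\Lambda_{\bar F}+q\Lambda_{f_0}
&\le(1-q)\lambda+\frac q2\left(m+2\Lambda_{f_0}+\frac1{2n}\right)\\
&\le(1-q)\lambda+q\left(\frac14+\frac1n\right),
\end{align*}
where the last step uses $\eta+\frac1{2n}<\frac2n$. Substituting $\lambda=1-\Gamma$ proves the theorem.
\end{proof}

\subsection{Upper Bound}

We now construct a distribution over configurations whose expected loss does not depend on the price function. First we pass from grid configurations to general ones.

\begin{lemma}
\label{lem:approx}
For every price function $f$ and every configuration with non-decreasing $\alpha$, the value $\Lambda_f(\alpha,\tau)$ is at most the supremum of $\Lambda_f$ over configurations that arise from unweighted graphs.
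\end{lemma}

\begin{proof}
On each interval $[\frac kn,\frac{k+1}n)$, replace $\alpha$ and $\tau$ by their suprema, rounded up to multiples of $\frac1n$. We obtain a grid configuration to which Lemma~\ref{lem:realize} applies. Its blocked region is contained in $\Omega$. The difference has measure $O(1/n)$, because both curves are monotone. The integrand does not decrease, because $f$ is monotone. So the loss drops by at most $O(1/n)$. Let $n\to\infty$.
\end{proof}

\begin{lemma}
\label{lem:upper}
Let $\rho\in(1/2,1)$, $c=\rho(1-\rho)$, and $T=\ln(1/c)$. Then
\[
\Gamma^*\le1-\frac{1-c-cT+Q/2}{T},\qquad\text{where}\quad Q=\int_\rho^1\left(r+\frac cr-1\right)^2\frac{\dd r}r .
\]
The same bound holds if~\eqref{eq:opt} is restricted to unweighted graphs.
\end{lemma}

\begin{proof}
Draw $r\in[c,1]$ with density $1/(rT)$ and put $s=c/r$. Then $s$ has the same density as $r$. Let $x_0=1-r$, $y_0=1-s$, and $d=(r+s-1)_+/2$. Note that $d\le\min\{r,s\}/2$. Define
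\[
\alpha(x)=\begin{cases}y_0&x<x_0,\\ y_0+x-x_0&x_0\le x<x_0+d,\\ 1&\text{otherwise},\end{cases}
\qquad
\tau(y)=\begin{cases}x_0&y<y_0,\\ x_0+y-y_0&y_0\le y<y_0+d,\\ 1&\text{otherwise}.\end{cases}
\]
Both curves are non-decreasing. They meet at $(x_0,y_0)$ and then share a segment of slope $1$, so they form a configuration. The column sections of $\Omega$ have measures $s$, $1$, and $y_0+d$ on the three ranges of $x$. The row sections have measures $r$ and $1$ on the first two ranges of $y$, and the price $f(\tau(y),y)$ vanishes on the third.

The shared segment contributes $\int_0^df(x_0+t,y_0+t)\dd t$ to both terms of the loss, and these contributions cancel. What remains is
\begin{equation}
\label{eq:corner}
\Lambda_f(\alpha,\tau)=s\int_0^{x_0}f(x,y_0)\dd x-r\int_0^{y_0}f(x_0,y)\dd y+(r-d)(1-s+d).
\end{equation}
Let $H=\{(x,y)\in[0,1)^2:(1-x)(1-y)\ge c\}$. The factor $s$ cancels the density of $s$, so the first term of~\eqref{eq:corner} has expectation
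\[
\frac1T\int_c^1\int_0^{1-c/s}f(x,1-s)\dd x\dd s=\frac1T\iint_Hf .
\]
In the same way, the second term has expectation $-\frac1T\iint_Hf$. Thus $f$ disappears.

The last term of~\eqref{eq:corner} equals $r-c+d^2$, and $\E[r-c]=(1-c-cT)/T$. Finally, $d>0$ exactly when $r>\rho$ or $s>\rho$. These two events are disjoint and symmetric, so $\E[d^2]=2\cdot Q/(4T)$. Hence, for every $f$, some configuration in the family has loss at least $(1-c-cT+Q/2)/T$. Lemma~\ref{lem:approx} completes the proof.
\end{proof}

\section{Numerical Results}

\subsection{Lower Bound}

We use the following computer-assisted result as a black box. It is the bound on the two-curve objective from which Theorem~1.1 of~\cite{PT26} is derived, written here in our notation.

\begin{theorem}[Peng and Tang~\cite{PT26}, Sections 4--6]
\label{thm:harmonic}
There are numbers $h_0\ge h_1\ge\dots\ge h_{239}>0$ such that the step price function of the table
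\[
F(i,j)=\frac{h_i}{h_i+h_j}
\]
has loss at most $1-0.698015475248$ on every $240$-grid configuration.
\end{theorem}

Their certificate covers more than we need, since it does not require $\tau$ to be monotone. It is verified in~\cite{PT26} by an exact integer computation, which we have not repeated.

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the lower bound in Theorem~\ref{thm:opt}]
The table in Theorem~\ref{thm:harmonic} is monotone and equals $1/2$ on the diagonal, so it is a $240$-certificate. For $n=240$ we have $q=1/257$. The function~\eqref{eq:f} is then
\[
f=\frac{256}{257}\,\bar F+\frac1{514}\qquad\text{on }[0,1)^2 .
\]
By Theorem~\ref{thm:refine}, every configuration satisfies
\[
1-\Lambda_f(\alpha,\tau)\ge\frac{256\cdot0.698015475248+179/240}{257}>0.6982015 .
\]
This gives $\Gamma^*>0.6982$. By Lemma~\ref{lem:pd}, it also bounds the competitive ratio of Ranking with $f$.
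\end{proof}

The proof of Theorem~\ref{thm:few} follows the sampling argument familiar from Newman~\cite{Newman}. The only extra step is to reduce the weights to finitely many possibilities.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $\varepsilon=10^{-7}$ and $\Gamma'=0.6982015$. The algorithm ignores vertices of weight $0$ and rounds the other weights down to powers of $1+\varepsilon$. It draws $|R|$ uniform times, assigns them to the arrivals in increasing order, and runs Ranking with the function $f$ above. Rounding loses a factor of at most $1+\varepsilon$.

For the analysis, delete the isolated offline vertices and scale the rounded weights so that the largest is $1$. The optimum is then at least $1$. Let $B$ be the smallest power of $1+\varepsilon$ that exceeds $N/\varepsilon$. Sort the weights. Whenever two consecutive weights have ratio greater than $B$, scale up all weights below this gap until the ratio equals $B$. Call the result a \emph{compressed instance}.

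Since $1/514\le1-f\le1$ on $[0,1)^2$, every online vertex prefers a neighbor above such a gap to a neighbor below it, both before and after compression. The weight ratio of two vertices that no such gap separates is unchanged. So compression does not change the run of the algorithm. It raises each weight by at most $1/B$, and hence it raises the weight of any matching by at most $\varepsilon$.

Each compressed weight takes one of $O(N\log N)$ values, so there are $2^{O(N^2)}$ compressed instances. For each of them, the expected ratio given the arrival order lies in $[0,1]$, and its mean over a uniform order is at least $\Gamma'$. Draw $k$ independent uniform orders. By Hoeffding's inequality, their average falls below $\Gamma'-\varepsilon$ with probability at most $e^{-2\varepsilon^2k}$. By a union bound, some list of $k=O(N^2)$ orders has average at least $\Gamma'-\varepsilon$ on all compressed instances. On the original instance, this list gives a ratio of at least $(\Gamma'-2\varepsilon)/(1+\varepsilon)>0.6982$.
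\end{proof}

\subsection{Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:opt}]
Apply Lemma~\ref{lem:upper} with $\rho=7/9$, so that $c=14/81$. The integrand of $Q$ has the antiderivative
\[
\frac{r^2}2-\frac{c^2}{2r^2}+(1+2c)\ln r-2r+\frac{2c}r .
\]
Therefore
\[
Q=\frac{109}{81}\ln\frac97-\frac{2204}{6561}>0.002264,\qquad T=\ln\frac{81}{14}<1.755392 .
\]
It follows that $1-c-cT>0.523759$, and
\[
\Gamma^*\le1-\frac{0.523759+0.001132}{1.755392}<0.70099 .\qedhere
\]
\end{proof}

Table~\ref{table:summary} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Lower bound & Limit of the method\\ \hline
Mahdian and Yan~\cite{MY}, unweighted graphs only & $0.6961$ & $0.7014$\\ \hline
Peng and Tang~\cite{PT25} & $0.6862$ & $0.7027$\\ \hline
Peng and Tang~\cite{PT26} & $0.69801$ & --\\ \hline
This paper & $\mathbf{0.69820}$ & $\mathbf{0.70099}$\\ \hline
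\end{tabular}
\caption{Bounds for Ranking with random arrivals}
\label{table:summary}
\end{table}

\section{Discussion}

We have narrowed the value of the primal-dual analysis to an interval of length less than $0.003$. We have not determined this value, and we have not gone beyond the analysis. Three questions remain open.

\begin{itemize}
\item What is $\Gamma^*$? Extrapolating the tables of~\cite{PT25} linearly in $1/n$ suggests a value near $0.699$, but this is not a proof. Our bounds do not decide whether $\Gamma^*<0.7$.

\item Is Ranking, or any other online algorithm, better than $\Gamma^*$? The configurations of Lemma~\ref{lem:upper} are realized one edge at a time, for special values of the other times and ranks. Nothing in that lemma shows that they can be typical for all edges of an optimal matching at once. An analysis that relates the curves of neighboring edges is not subject to our upper bound.

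\item How many arrival orders are needed? The list in Theorem~\ref{thm:few} is not explicit, and we do not know whether its length can be made polylogarithmic.
\end{itemize}

\end{document}
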